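\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\hs}[1]{\lVert #1 \rVert_{\rm HS}}
\newcommand{\ipr}[1]{\langle #1\rangle}
\newcommand{\co}{\colon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title{On Novak's conjecture and bounds\\ between widths of convex sets}
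\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove $\max\{c_m,d_m\}\le C\,n\log(n)\,b_n$ for $m\ge C\,n\log^2 n$, where $c_m$, $d_m$ and $b_n$ are the Gelfand, Kolmogorov and Bernstein widths of an arbitrary bounded convex set in a normed space. Up to the logarithms, this is optimal and confirms a conjecture of Novak from 1995. We also show that the corresponding bound for linear widths fails by a power of $n$, which answers a question of Krieg, Novak and Ullrich. The upper bound comes from a finite-dimensional version of Johnson's theorem that the embedding $\ell_1\to\ell_\infty$ factors through every non-compact operator.
\end{abstract}

\section{Introduction}

The standard way to show that a convex set $F$ is hard to approximate is to find a large ball of high dimension inside it. The best lower bound of this kind is the Bernstein width $b_n$, the largest radius of an $(n+1)$-dimensional ball in $F$. It bounds from below the Gelfand width $c_n$, the Kolmogorov width $d_n$ and the linear width $a_n$, which are the errors of approximation by $n$ linear measurements, by $n$-dimensional affine subspaces and by affine maps of rank $n$, see~\cite{Pinkus}. It is an old question how much this argument can lose.

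For symmetric sets, Mityagin and Henkin~\cite{MH} showed in 1963 that $d_n\le(n+1)^2\,b_n$ and conjectured that the loss is only linear in $n$. This was recently established by Ullrich~\cite{U26}, who proved $a_n\le e(n+1)h_n$ with the Hilbert numbers $h_n\le b_n$.

Many natural classes, like those of positive, monotone or convex functions, are not symmetric. For general convex sets, Novak~\cite{Novak95} compared $c_n$ and $b_n$ with a factor of order $n^2$ and conjectured that
\begin{equation}\label{eq:novak}
c_n\;\le\;C\,n\,b_n .
\end{equation}
This is known in Hilbert spaces, see~\cite{Pu79} and~\cite[Theorem~3.6]{KNU}. In general normed spaces, Krieg, Novak and Ullrich~\cite{KNU} reached the exponent $3/2$ in a bound with geometric means, and the best bound so far is
\begin{equation}\label{eq:ullrich}
\max\{c_n,d_n\}\;\le\;a_n\;\le\;2e^{3/2}(n+1)^{3/2}\,h_n
\end{equation}
from~\cite[Theorem~7]{U26}. The exponent in~\eqref{eq:ullrich} is sharp for the simplex, see~\cite[Remark~9]{U26}, so further progress cannot come from the Hilbert numbers. The original motivation for~\eqref{eq:novak}, a linear bound for the gain of adaptive algorithms, has since been obtained in~\cite{KNU2} by a method that avoids Bernstein widths. It is left open there whether $a_n\le Cn\,b_n$ holds for all convex sets.

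\medskip

In Theorem~\ref{thm:main}, we prove Novak's conjecture up to logarithms, also for the Kolmogorov widths. That is,
\[
\max\{c_m,d_m\}\;\le\;C\,n\log(n)\,b_n\qquad\text{for } m\ge C\,n\log^2 n .
\]
If $m\ge C_\delta\,n^{1+\delta}$ for some $\delta>0$, then the factor is $C_\delta\,n$, which is the optimal order. In particular, the polynomial rates of decay of these widths differ by at most one. The inequality~\eqref{eq:novak} with the same index on both sides remains open.

For linear widths the answer is different. In Theorem~\ref{thm:linear}, we construct convex bodies with
\[
a_m\;\ge\;n^{9/8-\delta}\,b_n ,
\]
even for $m$ larger than any power of $n$. Hence, the question from~\cite{KNU2} has a negative answer, and no proof of Novak's conjecture can pass through $a_n$ as in~\eqref{eq:ullrich}.

\medskip

The upper bound is based on a result about arbitrary bounded sets, Theorem~\ref{thm:span}. Suppose that among any $n+1$ elements of $K$ there is one that is close to the span of the others. Then $O(n\log^2n)$ elements of $K$ suffice to approximately span all of $K$. For an operator, this means that large Gelfand or Kolmogorov numbers force the identity $\ell_1^{n+1}\to\ell_\infty^{n+1}$ to factor through it. This is a quantitative counterpart to the theorem of Johnson~\cite{Johnson} that $\ell_1\to\ell_\infty$ factors through every non-compact operator. The proof combines a fixed point argument with repeated random sampling, and determinants enter only through a rough first estimate.

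\section{Setting and main results}\label{sec:setting}

All spaces are real, and $\log$ is the logarithm to base $2$. For normed spaces $X$ and $Y$, the symbols $B_X$, $X'$ and $\calL(X,Y)$ stand for the closed unit ball, the dual and the bounded linear operators. Let $S\in\calL(X,Y)$, and let $F\subseteq X$ be nonempty and convex with $S(F)$ bounded. As in~\cite{KNU,U26}, we consider
\begin{align*}
a_n(S,F)&:=\inf\Bigl\{\sup_{f\in F}\norm{Sf-Lf-y_0}\co y_0\in Y,\ L\in\calL(X,Y),\ \rank L\le n\Bigr\},\\
b_n(S,F)&:=\sup\Bigl\{r\ge0\co x+\{v\in V\co\norm{Sv}\le r\}\subseteq F\text{ for some }x\in F\text{ and }\\[-4pt]
&\hspace{25mm}(n+1)\text{-dimensional }V\subseteq X\text{ with }S|_V\text{ injective}\Bigr\},\\
c_n(S,F)&:=\inf_{\ell_1,\dots,\ell_n\in X'}\ \sup\Bigl\{\tfrac12\norm{Sf-Sg}\co f,g\in F,\ \ell_i(f)=\ell_i(g)\text{ for all }i\Bigr\},\\
d_n(S,F)&:=\inf\Bigl\{\sup_{f\in F}\dist(Sf,V)\co V\subseteq Y\text{ affine},\ \dim V\le n\Bigr\},
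\end{align*}
with $\sup\emptyset:=0$. The widths of a set $F\subseteq Y$ correspond to the identity $S=I_Y$, and the s-numbers of $S$ correspond to $F=B_X$.

\begin{theorem}\label{thm:main}
Let $S$ and $F$ be as above, $n\ge2$ and $t\in\N$. Then
\[
\max\bigl\{c_m(S,F),\,d_m(S,F)\bigr\}\;\le\;14\,t\,(n+1)\;b_n(S,F)
\]
for all $m\ge600\,t\,n^{1+1/t}\log n$. In particular, for $m\ge2400\,n\log^2n$,
\[
\max\bigl\{c_m(S,F),\,d_m(S,F)\bigr\}\;\le\;28\,(n+1)\log(n)\;b_n(S,F).
\]
\end{theorem}

The last factor is smaller than $m$. So, \eqref{eq:novak} is true if the index on the right is divided by $C\log^2n$. Moreover, for every $\alpha>0$,
\[
b_n(S,F)\lesssim n^{-\alpha}\quad\text{implies}\quad
c_n(S,F),\ d_n(S,F)\;\lesssim\;n^{1-\alpha}(\log n)^{2\alpha-1}.
\]
A factor of order $n$ is needed, however large $m$ is. Indeed, the identity from $\ell_1$ to $\ell_\infty$ has $c_m=d_m=1/2$ for all $m\ge1$ and $b_n=1/(n+1)$, see~\cite[Section~2]{U26} for references.

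\medskip

For a nonempty bounded subset $K$ of a normed space, we define the \emph{biorthogonality numbers}
\begin{equation}\label{eq:beta}
\begin{split}
\beta_n(K)\,&:=\sup_{x_0,\dots,x_n\in K}\ \min_{i}\ \dist\bigl(x_i,\spn\{x_j\co j\ne i\}\bigr)\\
&\phantom{:}=\sup_{x_0,\dots,x_n\in K}\ \min_{\norm{\xi}_\infty=1}\ \Bigl\|\sum_{j=0}^n\xi_jx_j\Bigr\|.
\end{split}
\end{equation}
The two expressions agree because the $i$-th distance is the minimum of $\norm{\sum_j\xi_jx_j}$ subject to $\xi_i=1$. The next result needs no convexity.

\begin{theorem}\label{thm:span}
Let $K$ be a nonempty bounded subset of a normed space, $n\ge2$, $t\in\N$ and $\eps>\beta_n(K)$. Then there is $J\subseteq K$ with
\[
\#J\;\le\;600\,t\,n^{1+1/t}\log n
\qquad\text{and}\qquad
\sup_{x\in K}\,\dist(x,\spn J)\;\le\;7\,t\,\eps .
\]
\end{theorem}

We write $\beta_n(S,F):=\beta_n\bigl(\frac12S(F-F)\bigr)$. Theorem~\ref{thm:main} will be proven in the stronger form
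\begin{equation}\label{eq:strong}
\max\bigl\{c_m(S,F),d_m(S,F)\bigr\}\le14\,t\,\beta_n(S,F)\le14\,t\,(n+1)\,b_n(S,F).
\end{equation}

\begin{remark}[Factorization]\label{rem:johnson}
By the Hahn-Banach theorem, $\beta_n(S,B_X)$ is the supremum of all $\rho\ge0$ with
\[
BSA\;=\;\rho\cdot\bigl(I\co\ell_1^{n+1}\to\ell_\infty^{n+1}\bigr)
\]
for some contractions $A\co\ell_1^{n+1}\to X$ and $B\co Y\to\ell_\infty^{n+1}$. By~\eqref{eq:strong}, every $\rho<\max\{c_m(S),d_m(S)\}/(14t)$ is attained. In this sense, the extremal example $\ell_1\to\ell_\infty$ is contained in every operator with large Gelfand or Kolmogorov numbers.
\end{remark}

\section{The biorthogonality numbers}\label{sec:beta}

We first relate $\beta_n$ to the Bernstein numbers and to duality.

\begin{lemma}\label{lem:basic}
Let $K:=\frac12S(F-F)$ and $K^*:=\{\ell|_K\co\ell\in B_{Y'}\}\subseteq\ell_\infty(K)$. Then
\[
\beta_n(K^*)\;\le\;\beta_n(K)\;\le\;(n+1)\,b_n(S,F).
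\]
\end{lemma}

\begin{proof}
Let $0<\eps<\eps'<\beta_n(K^*)$. There are $\ell_0,\dots,\ell_n\in B_{Y'}$ such that $\sup_{x\in K}|\sum_i\xi_i\ell_i(x)|\ge\eps'\norm{\xi}_\infty$ for all $\xi$. By separation, the closure of the convex and symmetric set $\{(\ell_i(x))_{i}\co x\in K\}$ contains $\eps'B_{\ell_1^{n+1}}$. The set itself therefore contains the interior points $\eps e_j$. This gives $x_j\in K$ with $\ell_i(x_j)=\eps\delta_{ij}$, and so $\beta_n(K)\ge\eps$.

Now let $0<\eps<\beta_n(K)$, and choose $v_j=(f_j-g_j)/2$ with $f_j,g_j\in F$ and $\norm{\sum_j\xi_jSv_j}\ge\eps\norm{\xi}_\infty$ for all $\xi$. Then $V:=\spn\{v_0,\dots,v_n\}$ has dimension $n+1$, and $S$ is injective on $V$. If $v=\frac1{n+1}\sum_j\xi_jv_j$ satisfies $\norm{Sv}\le\frac{\eps}{n+1}$, then $\norm{\xi}_\infty\le1$, and hence
\[
\frac1{n+1}\sum_{j=0}^n\frac{f_j+g_j}2+v
\;=\;\frac1{n+1}\sum_{j=0}^n\Bigl(\frac{1+\xi_j}2f_j+\frac{1-\xi_j}2g_j\Bigr)\;\in\;F.
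\]
This shows $b_n(S,F)\ge\eps/(n+1)$.
\end{proof}

From now on, $K$ is any nonempty bounded subset of a normed space $Y$. A comparison of consecutive determinants, as in~\cite{U26}, gives a rough version of Theorem~\ref{thm:span}. We will only use that its loss is polynomial in $n$.

\begin{lemma}\label{lem:rough}
For $n\ge1$, there is $J_0\subseteq K$ with $\#J_0\le n$ and
\[
\sup_{x\in K}\,\dist(x,\spn J_0)\;\le\;2(n+1)\,\beta_n(K).
\]
\end{lemma}

\begin{proof}
Let $D_k$ be the supremum of $|\det(\ell_i(x_j))_{i,j=1}^k|$ over $x_j\in K$ and $\ell_i\in B_{Y'}$. If $D_n=0$, then $\dim(\spn K)<n$ and the claim is clear.

For any $n+1$ elements of $K$, there is $\xi$ with $\norm{\xi}_\infty=1$ and $\norm{\sum_j\xi_jx_j}\le\beta_n(K)$. We may substitute this sum for some $x_j$ with $|\xi_j|=1$ without changing the modulus of the determinant. Expansion along this column gives $D_{n+1}\le(n+1)\beta_n(K)D_n$.

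Let $J_0=\{x_1,\dots,x_n\}$ belong to a determinant of modulus at least $D_n/2>0$. Given $x\in K$, choose $\ell\in B_{Y'}$ that vanishes on $J_0$ and satisfies $\ell(x)=\dist(x,\spn J_0)$. Appending $x$ and $\ell$ shows $\ell(x)D_n/2\le D_{n+1}$.
\end{proof}

We say that a finite family $J$ \emph{captures} $x$ if $\dist(x,\spn J)\le1$. The next lemma provides one distribution whose samples capture any given point with good probability. It combines a leave-one-out count, cf.~\cite{GW}, with the fixed point map of Nash~\cite{Nash}.

\begin{lemma}\label{lem:nash}
Let $n\ge1$ and $\beta_n(K)<1$, and let $M\subseteq K$ be finite and nonempty. There is a probability measure $\mu$ on $M$ such that every $x\in M$ is captured by $2n$ independent samples from $\mu$ with probability at least $1/2$.
\end{lemma}

\begin{proof}
Let $\psi_x(\mu)$ be the probability that $x$ is not captured, which is continuous in $\mu$. In any list of $2n+1$ elements of $K$, at most $n$ entries are not captured by the other $2n$, because $n+1$ such entries would give $\beta_n(K)>1$. For independent samples, symmetry therefore yields
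\begin{equation}\label{eq:loo}
\sum_{x\in M}\mu_x\,\psi_x(\mu)\;\le\;\frac n{2n+1}\;<\;\frac12\qquad\text{for every }\mu.
\end{equation}
Put $\varphi_x(\mu):=\max\{0,\psi_x(\mu)-\frac12\}$. By Brouwer's theorem, the map $\mu\mapsto(\mu+\varphi(\mu))/(1+\norm{\varphi(\mu)}_1)$ has a fixed point, and there $\varphi(\mu)=\norm{\varphi(\mu)}_1\,\mu$. If $\varphi(\mu)\ne0$, then $\psi_x(\mu)>\frac12$ on the support of $\mu$, which contradicts~\eqref{eq:loo}. Hence $\varphi(\mu)=0$.
\end{proof}

We will have to capture exponentially many points at once, and plain repetition would cost about $n^2$ samples. The following inequality shows that, with very high probability, a moderately enlarged sample contains all but a few members of a successful one. It is a relative of Talagrand's inequalities on control by several points, and we use his induction scheme~\cite{Talagrand}.

\begin{lemma}\label{lem:fragment}
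Let $(\Omega,\nu)$ be a finite probability space, $q\in\N$, and $\calA\subseteq\Omega^k$ with $\nu^k(\calA)>0$. For independent samples $\omega_{ij}$ from $\nu$, where $i\le k$ and $j\le2q$, put
\[
D_\calA\;:=\;\min_{\alpha\in\calA}\ \#\bigl\{i\le k\co\alpha_i\notin\{\omega_{i,1},\dots,\omega_{i,2q}\}\bigr\}.
\]
Then $\E\,2^{qD_\calA}\le\nu^k(\calA)^{-q}$.
\end{lemma}

\begin{proof}
For $\frac12\le a\le b\le c\le1$, we have $\frac ac+\frac bc+\frac cb\le\frac{2b}c+\frac cb\le3$. Hence, independent and identically distributed $g_1,g_2,g_3$ with values in $[\frac12,1]$ satisfy, by symmetry,
\begin{equation}\label{eq:three}
\E\,g_3\cdot\E\,\frac1{\max\{g_1,g_2\}}\;=\;\E\,\frac{g_3}{\max\{g_1,g_2\}}\;\le\;1.
\end{equation}

We use induction on $k$, the case $k=0$ being trivial. For $\omega\in\Omega$, let $\calA_\omega:=\{\alpha\in\Omega^{k-1}\co(\alpha,\omega)\in\calA\}$, and put
\[
\calB:=\bigcup_\omega\calA_\omega,\qquad p:=\nu^{k-1}(\calB),\qquad
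g(\omega):=\max\Bigl\{\frac12,\frac{\nu^{k-1}(\calA_\omega)}p\Bigr\}\in\Bigl[\frac12,1\Bigr].
\]
We have $D_\calA\le1+D_\calB$ and $D_\calA\le D_{\calA_{\omega_{kj}}}$ for all $j$, where $D_\emptyset:=\infty$. Given $\omega_{k,1},\dots,\omega_{k,2q}$, the induction hypothesis thus bounds the conditional expectation of $2^{qD_\calA}$ by
\[
\Bigl(p\,\max_{j\le2q}g(\omega_{kj})\Bigr)^{-q}
\;\le\;\prod_{j=1}^q\frac1{p\,\max\{g(\omega_{k,2j-1}),g(\omega_{k,2j})\}}.
\]
By independence and~\eqref{eq:three}, the expectation of the right-hand side is at most $(p\,\E g)^{-q}\le\nu^k(\calA)^{-q}$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:span}}\label{sec:proof}

We enlarge $J$ in $t$ rounds. After a round, each point under consideration is captured by $J$ together with a few elements of a fixed set of polynomial size. There are not many ways to choose these elements, so fewer points have to be considered in the next round. Such repeated sampling with shrinking remainders is inspired by the work on the sunflower and Kahn-Kalai conjectures~\cite{ALWZ,PP}.

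\begin{proof}[Proof of Theorem~\ref{thm:span}]
By scaling, we assume $\eps=1$. Let $J_0$ be as in Lemma~\ref{lem:rough} and $\Lambda:=4n+7$. We call $M\subseteq K$ \emph{separated modulo $J$} if $\dist(x-x',\spn J)>3$ for all distinct $x,x'\in M$. For such $M$, a finite $J\supseteq J_0$ and any family $\sigma$ of at most $s$ vectors, we have
\begin{equation}\label{eq:volume}
\#\{x\in M\co J\cup\sigma\text{ captures }x\}\;\le\;\Lambda^s.
\end{equation}
To see this, pass to $Y/\spn J$ and replace each such $x$ by a nearest point in the span of $\sigma$. These points have norm at most $2n+3$ and mutual distances larger than one. The balls of radius $\frac12$ around them are disjoint, and a comparison of volumes gives~\eqref{eq:volume}.

\medskip
\noindent\emph{Step 1: A finite net.}
Let $M\subseteq K$ be finite and separated modulo $J_0$. By Lemma~\ref{lem:nash}, some family of $2n$ vectors captures half of $M$, so that $\#M\le2\Lambda^{2n}$ by~\eqref{eq:volume}. Hence, there is a maximal set $K_0\subseteq K$ that is separated modulo $J_0$, and $\#K_0\le2\Lambda^{2n}$. Let $\mu$ be the measure from Lemma~\ref{lem:nash} for $M=K_0$.

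\medskip
\noindent\emph{Step 2: A set of polynomial size.}
Let $\nu$ be the uniform distribution on $\Omega:=\{1,\dots,\Lambda^3\}$. Take independent samples $z_{i,\omega}$ from $\mu$ for $i\le2n$ and $\omega\in\Omega$, and put
\[
\calA_x:=\bigl\{\alpha\in\Omega^{2n}\co(z_{1,\alpha_1},\dots,z_{2n,\alpha_{2n}})\text{ captures }x\bigr\},\qquad x\in K_0.
\]
The random variable $\nu^{2n}(\calA_x)$ has mean at least $\frac12$. It changes by at most $\Lambda^{-3}$ if one of the $2n\Lambda^3$ samples is changed. By the bounded differences inequality~\cite{McD}, it is smaller than $\frac14$ with probability at most
\[
\exp\Bigl(-\frac{2\,(1/4)^2}{2n\Lambda^{-3}}\Bigr)\;\le\;e^{-\Lambda^2/4}\;<\;\Lambda^{-\Lambda/2}\;\le\;\frac1{\#K_0}.
\]
We fix samples with $\nu^{2n}(\calA_x)\ge\frac14$ for all $x\in K_0$. They form a set $Z\subseteq K$ with $\#Z<\Lambda^4$, which has at most $\Lambda^{4s}$ subsets of size at most $s$.

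\medskip
\noindent\emph{Step 3: Shrinking the net.}
Put
\[
g:=\lceil n^{1/t}\rceil,\qquad q:=\lfloor10\,g\log\Lambda\rfloor+1,\qquad s_k:=2g^{t-k}\quad(0\le k\le t).
\]
We construct subsets $J_0\subseteq\dots\subseteq J_t$ and $K_0\supseteq\dots\supseteq K_t$ of $K$ with $\#K_k\le\Lambda^{5s_k}$. This holds for $k=0$, since $s_0\ge2n$.

Let $1\le k\le t$, and draw $\omega_{ij}$ from $\nu$ for $i\le2n$ and $j\le2q$. For $x\in K_{k-1}$, Lemma~\ref{lem:fragment} and Markov's inequality show that $D_{\calA_x}\ge s_k+1$ has probability at most
\[
4^q\,2^{-q(s_k+1)}\;\le\;2^{-qs_k/2}\;<\;\Lambda^{-5gs_k}\;=\;\Lambda^{-5s_{k-1}}.
\]
So we can fix the $\omega_{ij}$ such that $D_{\calA_x}\le s_k$ for all $x\in K_{k-1}$. Let $J_k$ consist of $J_{k-1}$ and the at most $4nq$ vectors $z_{i,\omega_{ij}}$. Then every $x\in K_{k-1}$ is captured by $J_k\cup\sigma$ for some $\sigma\subseteq Z$ with $\#\sigma\le s_k$. Let $K_k$ be a maximal subset of $K_{k-1}$ that is separated modulo $J_k$. Summing~\eqref{eq:volume} over all $\sigma$, we obtain $\#K_k\le\Lambda^{4s_k}\Lambda^{s_k}$, as required.

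\medskip
\noindent\emph{Step 4: The remaining points.}
We have $\#K_t\le\Lambda^{10}<2^q$. By the choice of $\mu$, a given $x\in K_t$ fails to be captured by $2nq$ independent samples from $\mu$ with probability at most $2^{-q}$. Hence, some $2nq$ elements of $K$ capture all of $K_t$. We add them to $J_t$ and call the result $J$.

By maximality, each element of $K$ is within distance $3$ of $K_0$ modulo $\spn J$, and each element of $K_{k-1}$ is within distance $3$ of $K_k$ modulo $\spn J$. Therefore,
\[
\sup_{x\in K}\,\dist(x,\spn J)\;\le\;3(t+1)+1\;\le\;7t.
\]
Finally, $g\le2n^{1/t}$ and $\Lambda\le n^4$ give $q\le81\,n^{1/t}\log n$, and thus
\[
\#J\;\le\;n+4nqt+2nq\;\le\;7nqt\;\le\;600\,t\,n^{1+1/t}\log n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K$ and $K^*$ be as in Lemma~\ref{lem:basic}, and let $\eps>\beta_n(K)$. For any $f_0\in F$, we have $S(F)\subseteq Sf_0+2K$. With $J$ from Theorem~\ref{thm:span}, the affine space $Sf_0+\spn J$ shows that $d_m(S,F)\le14t\eps$.

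By Lemma~\ref{lem:basic}, Theorem~\ref{thm:span} also applies to $K^*$. It yields $\ell_1,\dots,\ell_m\in B_{Y'}$ such that every $\ell\in B_{Y'}$ differs on $K$ by at most $7t\eps$ from a linear combination of them. Thus, each $x\in K$ with $\ell_1(x)=\dots=\ell_m(x)=0$ satisfies $\norm{x}\le7t\eps$, and the functionals $\ell_i\circ S$ show that $c_m(S,F)\le7t\eps$.

Together with Lemma~\ref{lem:basic}, this proves~\eqref{eq:strong}. The second statement is the case $t=\lceil\log n\rceil\le2\log n$.
\end{proof}

\begin{remark}[Function values]
Let $F$ be a bounded convex subset of $Y=\ell_\infty(D)$ for some set $D$, and let $n,t,m$ be as in Theorem~\ref{thm:main}. We may apply Theorem~\ref{thm:span} to the subset of $K^*$ formed by the point evaluations. For every $\eps>b_n(I_Y,F)$, this gives $x_1,\dots,x_m\in D$ and $\varphi_0,\dots,\varphi_m\in Y$ with
\[
\sup_{f\in F}\,\Bigl\|f-\varphi_0-\sum_{i=1}^mf(x_i)\,\varphi_i\Bigr\|_\infty\;\le\;14\,t\,(n+1)\,\eps .
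\]
Here, $\varphi_1(x),\dots,\varphi_m(x)$ are the coefficients in the approximation of the evaluation at $x$, and $\varphi_0:=f_0-\sum_if_0(x_i)\varphi_i$ for some $f_0\in F$. The coefficients are bounded if we only use evaluations that are linearly independent on $K$.
\end{remark}

\section{Linear widths of nonsymmetric convex sets}\label{sec:linear}

By the last remark, Theorem~\ref{thm:main} extends to linear widths in $\ell_\infty(D)$. We now show that it does not in general.

\begin{theorem}\label{thm:linear}
For every $\delta>0$ there is $\gamma>0$ such that, for all sufficiently large $n$, there is a convex body $F$ in a finite-dimensional normed space $Y$ with
\[
a_m(I_Y,F)\;\ge\;n^{9/8-\delta}\;b_n(I_Y,F)\;>\;0\qquad\text{for all }m\le\exp(n^\gamma).
\]
\end{theorem}

The set $F$ is a simplex, slightly thickened along a subspace $E$, and the norm is given by a random projection onto $E$. A trace argument in the spirit of Enflo~\cite{Enflo} shows that the linear widths are large for every such projection. The randomness then rules out large balls, by a union bound as in Gluskin's method~\cite{Gluskin}.

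\medskip

We fix an integer $h\ge30$. In this section, $n$ is sufficiently large depending on $h$, and asymptotic notation refers to $n\to\infty$. Put
\begin{gather*}
q:=\lceil n^{3/h}\rceil+1,\qquad N:=q^{hq},\qquad d:=hN,\\
\rho:=n^{-12},\qquad\theta:=n^{-3/4},\qquad\kappa:=n^{1/8}/q.
\end{gather*}
Note that $\kappa\ge1$, $\theta\kappa\sqrt n\to0$ and $\ln d=O(q\ln q)$. We write $\ipr{\cdot,\cdot}$ for the standard inner product and $\hs{\cdot}$ for the Hilbert-Schmidt norm.

We index the coordinates of $\R^N$ by the grid $\{1,\dots,q\}^{hq}$. This grid has $d$ axis-parallel lines, and each point lies on $hq$ of them. Let $U\co\R^N\to\R^d$ map a vector to its sums along these lines, and let $P$ be the orthogonal projection onto $E:=\ker U$. The first lemma shows that $E$ is large, but far from all sparse vectors.

\begin{lemma}\label{lem:lines}
We have $\dim E\ge4^{-h}N$, and every $x\in\R^N$ satisfies
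\[
\norm{Ux}_2\le q\sqrt h\,\norm{x}_2\qquad\text{and}\qquad\norm{x}_2\le\norm{Ux}_2+n^{-3/2}\norm{x}_1.
\]
\end{lemma}

\begin{proof}
The averaging operators $P_1,\dots,P_{hq}$ along the axes are commuting orthogonal projections with $U^\top U=q\sum_jP_j$ and $P=\prod_j(I-P_j)$. Hence, $q\norm{x-Px}_2^2\le\norm{Ux}_2^2\le hq^2\norm{x}_2^2$.

We have $P=\Pi^{\otimes h}$, where $\Pi$ is the analogous projection for the grid $\{1,\dots,q\}^q$. The entry of $\Pi$ for two points that differ in $j$ coordinates is $\eta\,(1-q)^{-j}$ with $\eta:=(1-1/q)^q\in[\frac14,\frac12]$. In particular, $\dim E=\tr P=\eta^hN$. The symmetric matrix
\[
\Phi:=\Bigl(\frac{\Pi-\eta I}{1-\eta}\Bigr)^{\otimes h}
\]
is the identity on $E$ and has spectral norm one. Its entries are bounded in modulus by $(q-1)^{-h}\le n^{-3}$. Therefore,
\[
\norm{x}_2^2-2\norm{x-Px}_2^2\;=\;\norm{Px}_2^2-\norm{x-Px}_2^2\;\le\;\ipr{\Phi x,x}\;\le\;n^{-3}\norm{x}_1^2,
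\]
and the claim follows from $q\ge2$.
\end{proof}

Let $G$ be an $N\times d$ matrix with independent standard Gaussian entries, $\lambda:=4\sqrt{2\ln(2d)}+6$ and $r:=\theta/\lambda$. Then
\[
Q:=P+r\,PGU
\]
is a projection onto $E$. We let $Y$ be $\R^N$ with the norm
\[
\norm{x}:=\max\bigl\{\norm{Qx}_\infty,\ \rho\norm{x}_2\bigr\},
\]
and consider the convex body
\[
F:=\conv\{0,e_1,\dots,e_N\}+\{x\in E\co\norm{x}_2\le\rho\}.
\]

\begin{lemma}\label{lem:trace}
For every $G$ and all $m\le\rho^2N$, we have $a_m(I_Y,F)\ge4^{-h-1}$.
\end{lemma}

\begin{proof}
Assume that $\rank L\le m$ and $\norm{f-Lf-y_0}\le\alpha$ for all $f\in F$, and put $A:=Q(I-L)$. Since $0,e_i\in F$, we have $\norm{Ae_i}_\infty\le2\alpha$, and so $\tr A\le2\alpha N$. Since $F$ contains the Euclidean ball of radius $\rho$ in $E$, each coordinate of $A|_E$ is a functional of norm at most $\alpha/\rho$, and so $\hs{A|_E}\le\alpha\sqrt N/\rho$. Now, $A$ maps into $E$ and is the identity on $E\cap\ker L$, which has codimension at most $m$ in $E$. Thus,
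\[
2\alpha N\;\ge\;\tr(A|_E)\;\ge\;\dim E-m-\sqrt m\,\hs{A|_E}\;\ge\;(4^{-h}-\rho^2-\alpha)N.\qedhere
\]
\end{proof}

To bound the Bernstein widths, we define $T\co\R^{N+d}\to\R^N$ by
\[
T(v,w):=Pv+r\,PGw,\qquad v\in\R^N,\ w\in\R^d,
\]
so that $Qx=T(x,Ux)$.

\begin{lemma}\label{lem:chevet}
With probability at least $1/2$, all $u\in\R^N$ and $p\in\R^{N+d}$ satisfy
\begin{equation}\label{eq:T}
|\ipr{u,Tp}|\;\le\;\norm{Pu}_2\norm{p}_2+\theta\bigl(\norm{u}_1\norm{p}_2+\norm{Pu}_2\norm{p}_1\bigr).
\end{equation}
\end{lemma}

\begin{proof}
For $a\ge1$, let $M_a$ be the supremum of $\ipr{z,Gw}$ over $z\in B_{\ell_2^N}\cap aP(B_{\ell_1^N})$ and $w\in B_{\ell_2^d}\cap aB_{\ell_1^d}$. For subsets of the Euclidean unit balls, Chevet's inequality bounds the expectation of such a supremum by the sum of the two Gaussian widths, see~\cite[Section~3.3]{LT}. Hence, $\E M_a\le2a\sqrt{2\ln(2d)}$. As $M_a$ is a $1$-Lipschitz function of $G$, it exceeds $a\lambda/2$ with probability at most $e^{-9a^2/2}$. So, with probability at least $1/2$, we have $M_a\le a\lambda/2$ for all $a\in\{1,2,4,\dots\}$.

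If $\norm{Pu}_2=\norm{w}_2=1$, we take the smallest such $a$ with $a\ge\max\{\norm{u}_1,\norm{w}_1\}$. By homogeneity, we obtain
\[
|\ipr{Pu,Gw}|\;\le\;\lambda\bigl(\norm{u}_1\norm{w}_2+\norm{Pu}_2\norm{w}_1\bigr)
\]
for all $u$ and $w$, which implies~\eqref{eq:T}.
\end{proof}

We call an $(N+d)\times N$ matrix $W$ \emph{admissible} if $\sum_{i,j}|W_{ij}|\le\kappa n$ and all its rows and columns have $\ell_1$-norm at most $\kappa$. In this case,
\begin{equation}\label{eq:adm}
\norm{W\sigma}_1\le\kappa n\quad\text{and}\quad\norm{W\sigma}_2\le\kappa\sqrt n\qquad\text{for }\norm{\sigma}_\infty\le1,
\end{equation}
and the same holds for $W^\top$. We call a linear map $A$ from a coordinate space to a Euclidean space \emph{tame} if
\[
\norm{Au}_2\;\le\;2\norm{u}_2+\theta\norm{u}_1\qquad\text{for all }u.
\]
For a set $\calI$ of coordinates, $p_\calI$ is the restriction of $p$ to $\calI$. We put $k:=\lfloor n/8\rfloor$.

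The next lemma shows that a large ball in $F$ yields an admissible matrix that almost inverts $T$ on a subspace. We use the restricted invertibility theorem in the form of Spielman and Srivastava~\cite[Theorem~2]{SS}: a matrix $C$ with $D$ columns and spectral norm at most one has $\lfloor\hs{C}^2/4\rfloor$ columns that form a matrix with smallest singular value at least $\hs{C}/(2\sqrt D)$.

\begin{lemma}\label{lem:structure}
Assume~\eqref{eq:T} and $b_{3n}(I_Y,F)>b:=(3+hq)/(\kappa n)$. Then there are an $n$-dimensional subspace $H\subseteq\R^{N+d}$, a linear map $B\co H\to\R^N$, an admissible $W$, and a set $\calI$ of $k$ of the last $d$ coordinates, such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $p=WBp$ and $\norm{Bp-Tp}_2\le n^{-2}\norm{p}_2$ for all $p\in H$,
\item $B^\top\co\R^N\to H$ is tame,
\item every $\xi\in\R^\calI$ equals $p_\calI$ for some $p\in H$ with $\norm{p}_2\le48\kappa\norm{\xi}_2$.
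\end{enumerate}
\end{lemma}

\begin{proof}
There are $f\in F$ and a subspace $V$ of dimension $3n+1$ with $f\pm x\in F$ for all $x\in V$ with $\norm{x}=b$. Such an $x$ has $\rho\norm{x}_2\le2\rho<b$. Hence, $\norm{x}=\norm{Qx}_\infty$ on $V$.

Write $f=\mu+g$ and $f\pm x=\mu^\pm+g^\pm$ according to the definition of $F$, with $\mu,\mu^\pm$ in the simplex. Since $\mu^\pm$ and $U$ have nonnegative entries, and $U$ vanishes on $E$, we have
\[
|x_i|\le\mu_i+\max_\pm|g_i^\pm-g_i|\qquad\text{and}\qquad|(Ux)_j|\le(U\mu)_j
\]
for all $i$ and $j$. We split $x=v+y$, where $v$ is the part on the coordinates with $\mu_i\ge\rho$. Then $|v_i|\le3\mu_i$ and $\norm{y}_2\le\sqrt\rho+4\rho\le5n^{-6}$.

The vectors $y$ and $p:=(v,Ux)$ depend linearly on $x\in V$. The coordinates of $p$ are linear functionals of $Qx\in Q(V)\subseteq\ell_\infty^N$, and their norms sum to at most $(3+hq)/b=\kappa n$. The Hahn-Banach theorem gives a matrix $W$ with $\sum_{i,j}|W_{ij}|\le\kappa n$ and $p=WQx$ on $V$. Moreover, $Qx=Tp+Py$, where $\norm{Tp}_\infty\le3\norm{p}_1$ by~\eqref{eq:T}, and $\norm{y}_2\le5n^{-4}\norm{Qx}_\infty$ as $b\ge n^{-2}$. Hence,
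\[
\norm{Qx}_\infty\le4\norm{p}_1\qquad\text{and}\qquad\norm{y}_2\le n^{-3}\norm{p}_1.
\]
In particular, $x\mapsto p$ is injective.

At most $n$ rows and $n$ columns of $W$ have $\ell_1$-norm larger than $\kappa$. We restrict to an $n$-dimensional subspace of $V$ on which the corresponding coordinates of $p$ and of $Qx$ vanish, and replace these rows and columns by zero. Then $W$ is admissible and still $p=WQx$. Let $H$ be the space of the resulting vectors $p$, and put $Bp:=Qx$.

For $p\in H$ and $u:=W^\top\sgn(p)$, we obtain from~\eqref{eq:T} and~\eqref{eq:adm} that
\[
\norm{p}_1=\ipr{u,Tp+Py}\le(\kappa\sqrt n+\theta\kappa n)\norm{p}_2+(\theta+n^{-3})\kappa\sqrt n\,\norm{p}_1,
\]
and therefore
\begin{equation}\label{eq:local}
\norm{p}_1\le2\kappa\sqrt n\,\norm{p}_2\qquad\text{and}\qquad\norm{y}_2\le n^{-2}\norm{p}_2.
\end{equation}
This proves (a), and (b) follows from (a), \eqref{eq:T} and~\eqref{eq:local}.

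For (c), write $p=(v,w)$. Lemma~\ref{lem:lines} and~\eqref{eq:local} give
\[
\norm{v}_2\le\norm{w-Uy}_2+n^{-3/2}\norm{p}_1\le\norm{w}_2+o(1)\norm{p}_2,
\]
so that $\norm{p}_2\le2\norm{w}_2$. The vectors $w$ thus form an $n$-dimensional subspace of $\R^d$ on which $\norm{w}_1\le4\kappa\sqrt n\norm{w}_2$. Let $\Psi$ be the orthogonal projection onto it. With a standard Gaussian vector $\zeta\in\R^d$, we get
\[
\sum_j\norm{\Psi e_j}_2=\sqrt{\pi/2}\;\E\norm{\Psi\zeta}_1\le6\kappa n,\qquad\text{while}\qquad\sum_j\norm{\Psi e_j}_2^2=n.
\]
So, at most $72\kappa^2n$ columns of $\Psi$ have norm at least $1/(12\kappa)$, and they contribute at least $n/2$ to the second sum. By restricted invertibility, $k$ of them form a matrix with smallest singular value at least $1/(24\kappa)$. Let $\calI$ be the set of their indices. By transposition, every $\xi\in\R^\calI$ equals $w_\calI$ for some $w$ in the range of $\Psi$ with $\norm{w}_2\le24\kappa\norm{\xi}_2$. This proves (c).
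\end{proof}

The following estimate allows us to round the entries of $W$.

\begin{lemma}\label{lem:round}
Let $A\co\R^{N+d}\to\R^k$ and $B^\top\co\R^N\to H$ be tame, and let $R$ be admissible. Then $\hs{ARB}\le12\hs{R}+10\kappa$.
\end{lemma}

\begin{proof}
Call a row or column of $R$ large if its $\ell_1$-norm exceeds $\theta^2\kappa n$. There are at most $\theta^{-2}$ of each. Write $R=R_1+R_2+R_3$, where $R_1$ contains the large rows and $R_2$ the remaining entries of the large columns.

On vectors with at most $\theta^{-2}$ nonzero entries, we have $\norm{Au}_2\le3\norm{u}_2$. Applying the bound for $B^\top$ to each row of $R_1$, we get
\[
\hs{AR_1B}\;\le\;3\hs{R_1B}\;\le\;6\hs{R}+3\theta\kappa\sqrt n.
\]
By symmetry, the same bound holds for $R_2$.

Let $D_1$ and $D_2$ be the diagonal matrices with the square roots of the $\ell_1$-norms of the rows and of the columns of $R_3$, respectively. By the Cauchy-Schwarz inequality, $R_3=D_1CD_2$ with $C$ of spectral norm at most one. For $\norm{u}_2\le1$, we have $\norm{D_iu}_2\le\theta\sqrt{\kappa n}$ and $\norm{D_iu}_1\le\sqrt{\kappa n}$. So, $AD_1$ and $B^\top D_2$ have spectral norm at most $3\theta\sqrt{\kappa n}$, and $\hs{AR_3B}\le\sqrt n\cdot9\theta^2\kappa n=9\kappa$. Since $6\theta\sqrt n\le1$, the claim follows.
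\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
We show that some $G$ satisfies $b_{3n}(I_Y,F)\le b$, with $b$ from Lemma~\ref{lem:structure}. As in estimates for small singular values of random matrices, see e.g.~\cite{Nguyen}, we condition on all but $k$ columns of $G$.

\medskip
\noindent\emph{Step 1: Exceptional events.}
Consider pairs $(W_0,\calI)$, where $W_0$ is an admissible matrix whose entries are integer multiples of $\tau:=\kappa q^2/n$, and $\calI$ is a set of $k$ of the last $d$ coordinates. Each $W_0$ is a sum of at most $n^2/q^2$ matrices with a single nonzero entry $\pm\tau$. The number of pairs is therefore at most
\[
\bigl(2N(N+d)+1\bigr)^{n^2/q^2}\,d^{\,k}\;=\;\exp\bigl(o(n^2)\bigr).
\]
For a fixed pair, let $G_\calI$ consist of the columns of $G$ that belong to $\calI$, and define
\begin{gather*}
Z:=\bigl\{f\in\R^{N+d}\co f_i=\ipr{W_0^\top f,Te_i}\text{ for all }i\notin\calI\bigr\},\\
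[f]^2:=\norm{f_\calI}_2^2+\norm{PW_0^\top f}_2^2.
\end{gather*}
The space $Z$ has dimension at least $k$ and does not depend on $G_\calI$. If $[\,\cdot\,]$ is a norm on $Z$, then the spectral theorem yields $f_1,\dots,f_k\in Z$, orthonormal for $[\,\cdot\,]$, such that the vectors $z_j:=PW_0^\top f_j$ are pairwise orthogonal. We choose them as measurable functions of the other columns of $G$, and put
\[
\xi_j:=(f_j)_\calI-r\,G_\calI^\top z_j\in\R^\calI.
\]
We call the pair \emph{exceptional} if $[\,\cdot\,]$ is a norm on $Z$ and $\sum_j\norm{\xi_j}_2^2\le(rk/20)^2$. In this case, at least $3k/4$ indices satisfy
\begin{equation}\label{eq:small}
\norm{\xi_j}_2\le r\sqrt k/10.
\end{equation}

Given the other columns of $G$, the $\xi_j$ are independent, and $\xi_j$ is distributed as $(f_j)_\calI+r\norm{z_j}_2\,\zeta$ with a standard Gaussian $\zeta\in\R^k$. If $\norm{z_j}_2\ge\frac12$, then~\eqref{eq:small} confines $\zeta$ to a ball of radius $\sqrt k/5$, which has probability at most $(\sqrt e/5)^k\le e^{-k}$. Otherwise $\norm{(f_j)_\calI}_2\ge\sqrt3/2$, and~\eqref{eq:small} requires $\norm{\zeta}_2\ge1/r\ge n^{3/4}$, which also has probability at most $e^{-k}$. So, a fixed pair is exceptional with probability at most $2^ke^{-3k^2/4}$. By a union bound and Lemma~\ref{lem:chevet}, we can fix $G$ such that~\eqref{eq:T} holds and no pair is exceptional.

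\medskip
\noindent\emph{Step 2: A large ball gives an exceptional pair.}
Assume that $b_{3n}(I_Y,F)>b$, and take $H$, $B$, $W$ and $\calI$ from Lemma~\ref{lem:structure}. Let $W_0$ arise from $W$ by rounding all entries towards zero to multiples of $\tau$. Then $W_0$ and $R:=W-W_0$ are admissible, and $\hs{R}^2\le\tau\kappa n=\kappa^2q^2$.

For $f\in Z$ and $u:=W_0^\top f$, the definition of $Z$ gives
\begin{equation}\label{eq:dual}
\ipr{f,p}=\ipr{f_\calI,p_\calI}+\ipr{u,Tp_{\calI^c}}\qquad\text{for all }p\in\R^{N+d},
\end{equation}
where $p_{\calI^c}$ is extended by zero. By~\eqref{eq:T}, it follows that
\[
|\ipr{f,p}|\le[f]\,\norm{p}_2+\theta\bigl(\norm{u}_1\norm{p}_2+[f]\,\norm{p}_1\bigr).
\]
For $p=W_0\sgn(u)$, the left-hand side is $\norm{u}_1$, and~\eqref{eq:adm} yields $\norm{u}_1\le2\kappa\sqrt n\,[f]$. Inserting this, we obtain
\[
|\ipr{f,p}|\le\bigl(2\norm{p}_2+\theta\norm{p}_1\bigr)[f]\qquad\text{for all }p\in\R^{N+d}.
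\]
Hence, $[\,\cdot\,]$ is a norm on $Z$, and $Ap:=(\ipr{f_j,p})_{j\le k}$ is tame.

Now let $p\in H$ and $u_j:=W_0^\top f_j$. From~\eqref{eq:dual} and $p=W_0Bp+RBp$, we get
\[
\ipr{\xi_j,p_\calI}\;=\;\ipr{f_j,p}-\ipr{u_j,Tp}\;=\;\ipr{f_j,RBp}+\ipr{u_j,Bp-Tp}.
\]
The last term has modulus at most $\norm{p}_2/n$ by (a). Hence, (c) gives $\norm{\xi_j}_2\le48\kappa\,(\norm{B^\top R^\top f_j}_2+1/n)$, and Lemma~\ref{lem:round} implies
\[
\Bigl(\sum_{j=1}^k\norm{\xi_j}_2^2\Bigr)^{1/2}\le48\kappa\bigl(\hs{ARB}+1\bigr)\le624\,\kappa^2q=\frac{624\,n^{1/4}}q.
\]
On the other hand, $rk/20\ge n^{1/4}/(200\lambda)$ and $\lambda=O(\sqrt{q\ln q})=o(q)$. So $(W_0,\calI)$ is exceptional, a contradiction.

\medskip
\noindent\emph{Step 3: Conclusion.}
For the chosen $G$, we have
\[
b_{3n}(I_Y,F)\;\le\;(3+hq)\,q\,n^{-9/8}\;=\;O\bigl(n^{6/h-9/8}\bigr).
\]
Lemma~\ref{lem:trace} gives $a_m(I_Y,F)\ge4^{-h-1}$ for all $m\le\rho^2N$, and $\rho^2N\ge\exp(n^{3/h})$. We choose $h>6/\delta$ and $\gamma:=1/h$. For a given large index $n'$, we use the construction with $n=\lfloor n'/3\rfloor$. Since $F$ has interior points and $N>n'$, we have $0<b_{n'}(I_Y,F)\le b_{3n}(I_Y,F)$, and the theorem follows.
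\end{proof}

\begin{remark}[Open problems]
By Theorem~\ref{thm:linear} and~\eqref{eq:ullrich}, the optimal exponent in a bound $a_n\le Cn^\alpha b_n$ for all convex sets lies between $9/8$ and $3/2$. We do not know its value. For the Gelfand and Kolmogorov widths, it remains to decide whether the logarithms in Theorem~\ref{thm:main}, in the factor and in the index, can be removed.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ALWZ} R.~Alweiss, S.~Lovett, K.~Wu and J.~Zhang, Improved bounds for the sunflower lemma, \emph{Ann. of Math.} 194 (2021), 795--815.

\bibitem{Enflo} P.~Enflo, A counterexample to the approximation problem in Banach spaces, \emph{Acta Math.} 130 (1973), 309--317.

\bibitem{GW} B.~G\"artner and E.~Welzl, A simple sampling lemma: analysis and applications in geometric optimization, \emph{Discrete Comput. Geom.} 25 (2001), 569--590.

\bibitem{Gluskin} E.~D.~Gluskin, Diameter of the Minkowski compactum is approximately equal to $n$, \emph{Funct. Anal. Appl.} 15 (1981), 57--58.

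\bibitem{Johnson} W.~B.~Johnson, A universal non-compact operator, \emph{Colloq. Math.} 23 (1971), 267--268.

\bibitem{KNU} D.~Krieg, E.~Novak and M.~Ullrich, On the power of adaption and randomization, \emph{Forum Math. Sigma} 13 (2025), e152.

\bibitem{KNU2} D.~Krieg, E.~Novak and M.~Ullrich, On the power of adaption and randomization 2: Non-symmetric convex sets, arXiv:2610.33733, 2026.

\bibitem{LT} M.~Ledoux and M.~Talagrand, \emph{Probability in Banach Spaces}, Springer, 1991.

\bibitem{McD} C.~McDiarmid, On the method of bounded differences, in: \emph{Surveys in Combinatorics}, Cambridge Univ. Press, 1989, 148--188.

\bibitem{MH} B.~S.~Mityagin and G.~M.~Henkin, Inequalities between $n$-diameters, \emph{Proc. Seminar on Functional Analysis, Voronezh} 7 (1963), 97--103.

\bibitem{Nash} J.~Nash, Non-cooperative games, \emph{Ann. of Math.} 54 (1951), 286--295.

\bibitem{Nguyen} H.~H.~Nguyen, Random matrices: overcrowding estimates for the spectrum, \emph{J. Funct. Anal.} 275 (2018), 2197--2224.

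\bibitem{Novak95} E.~Novak, The adaption problem for nonsymmetric convex sets, \emph{J. Approx. Theory} 82 (1995), 123--134.

\bibitem{PP} J.~Park and H.~T.~Pham, A proof of the Kahn-Kalai conjecture, \emph{J. Amer. Math. Soc.} 37 (2024), 235--243.

\bibitem{Pinkus} A.~Pinkus, \emph{$n$-Widths in Approximation Theory}, Springer, 1985.

\bibitem{Pu79} S.~V.~Pukhov, Inequalities for the Kolmogorov and Bernstein widths in Hilbert space, \emph{Math. Notes} 25 (1979), 320--326.

\bibitem{SS} D.~A.~Spielman and N.~Srivastava, An elementary proof of the restricted invertibility theorem, \emph{Israel J. Math.} 190 (2012), 83--91.

\bibitem{Talagrand} M.~Talagrand, Concentration of measure and isoperimetric inequalities in product spaces, \emph{Publ. Math. IH\'ES} 81 (1995), 73--205.

\bibitem{U26} M.~Ullrich, On bounds between all s-numbers and widths of convex sets, arXiv:2608.05024, 2026.

\end{thebibliography}

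\end{document}
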